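\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\def\k{{\Bbbk}}
\def\e{{\epsilon}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BA{\mathbb{A}}
\newcommand\CA{\mathcal{A}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\rad{rad}
\setlist[enumerate]{label=\rm(\roman*), leftmargin=*}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Non-semisimple Hopf algebras of dimension $4p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Ng proved that a non-semisimple Hopf algebra of dimension $4p$ over an algebraically closed field of characteristic zero is pointed or has a pointed dual when $p=3,5,7$ or $11$. We give a short proof based on one congruence for the eigenvalues of a character. It makes no use of the size of $p$, so the theorem holds for every odd prime.
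\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\k$ of characteristic zero, and $p$ denotes an odd prime. The problem of listing the Hopf algebras of a given dimension goes back to Kaplansky (see the survey \cite{BG}). It has been solved for dimension $p$ \cite{Zhu}, for dimension $2p$ \cite{Ma, Ng}, and recently for every product of two distinct primes \cite{ZLY}. The non-semisimple Hopf algebras of dimension $2p^2$ are also known \cite{HN}.

In dimension $4p$, the pointed case is due to Andruskiewitsch and Natale. For $\delta\in\{0,1\}$, let $\CA_\delta$ be the Hopf algebra generated by a group-like element $a$ and an element $y$ such that
$$
a^{2p}=1,\quad y^2=\delta(1-a^2),\quad ay=-ya,\quad \Delta(y)=y\otimes 1+a\otimes y,
$$
and let $H_4$ be Sweedler's Hopf algebra. By \cite[Lemma A.1]{AN}, the non-semisimple pointed Hopf algebras of dimension $4p$ fall into exactly four isomorphism classes, represented by
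\begin{equation}\label{eq:list}
\CA_0,\quad \CA_0^*,\quad \CA_1,\quad H_4\otimes\k[\BZ_p], \tag{$\dagger$}
\end{equation}
and each of them has $2p$ group-like elements.

Natale \cite{Na} showed that every non-semisimple Hopf algebra of dimension $12$ is pointed or has a pointed dual. The main theorem of Cheng and Ng \cite{CN} gives the same conclusion in dimension $4p$ for $p\le 11$, and they conjectured it for all dimensions $pq^2$. We prove their theorem without the bound on $p$. To our knowledge, the cases $p\ge13$ were open.

\begin{mainthm}\label{t:main}
Let $p$ be any odd prime and $H$ a non-semisimple Hopf algebra over $\k$ of dimension $4p$. Then $H$ or $H^*$ is pointed. Consequently, there are exactly five such Hopf algebras up to isomorphism, namely those in \eqref{eq:list} and $\CA_1^*$, and $H$ is pointed precisely when it has more than two group-like elements.
\end{mainthm}

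The proof in \cite{CN} has two halves. First, a chain of dimension estimates, valid for $\dim H\le 44$, shows that a counterexample is a biproduct $R\times H_4$. Then $R$ is shown to be commutative. This is done for $p=7,11$ by studying the blocks of $R\times H_4$, and for $p=5$ by a computation based on the classification \cite{CZ} of $4$-dimensional Yetter-Drinfeld module algebras. Both halves use a structure theorem from \cite{Na} for Hopf algebras generated by a $4$-dimensional simple subcoalgebra.

We keep the division into two halves, but derive both from one congruence, Proposition \ref{p:cong}. Applied to ordinary characters, it gives the identity \eqref{eq:count}, which replaces the estimates. Applied to a character twisted by the square of the antipode $S$, it gives $S^2|_R=\id$. No prime is treated separately, and neither \cite{CZ}, \cite{Na} nor any computation in a Yetter-Drinfeld category is needed.

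The idea of the congruence is due to Zhen, Liu and Yu \cite{ZLY}. In dimension $pq$, they reduce modulo $q$ the action of a character on a $q$-dimensional right ideal of $H^*$, and compare the result with its trace on a ring of orbit sums. Proposition \ref{p:cong} and Lemmas \ref{l:tau} and \ref{l:count} are modelled on \cite[Lemmas 3.2--3.5]{ZLY}. What we add is the use of parity to handle ideals of dimension $2p$ and $4p$, the exact identity \eqref{eq:count}, and the application to twisted characters. We assume no result of \cite{CN} or \cite{ZLY}.

Section \ref{s:prelim} lists the background results and proves two general lemmas. The congruence is established in Section \ref{s:cong}. In Section \ref{s:H4} we show that a counterexample and its dual both contain $H_4$, and in Section \ref{s:main} we finish the proof of Theorem \ref{t:main}.

\section{Notation and Preliminaries}\label{s:prelim}

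All Hopf algebras and modules are finite-dimensional. Let $H$ be a Hopf algebra with counit $\e$ and comultiplication $\Delta(h)=h_{(1)}\otimes h_{(2)}$. We put $H^+=\ker\e$, and write $G(H)$ for the group of group-like elements. In both $H$ and $H^*$, the antipode is denoted by $S$ and right multiplication by an element $b$ is denoted by $r(b)$. Fix non-zero right integrals $\Lambda\in H$ and $\lambda\in H^*$. Recall that the form $(h,u)\mapsto\lambda(hu)$ is non-degenerate, that $\e(\Lambda)=0$ unless $H$ is semisimple, and that every subbialgebra of $H$ is a Hopf subalgebra. We use the following standard results.

\begin{thm}\label{t:facts}
Let $K$ be a Hopf subalgebra of $H$.
\begin{enumerate}
\item \textup{\cite{NZ}} $H$ is free as a left and as a right $K$-module. Every subcoalgebra $C$ of $H$ with $KC\subseteq C$ is a free $K$-module.
\item \textup{\cite{LR1, LR2, R94}} The semisimplicity of $H$, the semisimplicity of $H^*$, and the equality $S^2=\id$ are equivalent. If they fail, then $\Tr(S^2\circ r(h))=0$ for all $h\in H$.
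\item \textup{\cite{R76}} The order of $S$ divides $4\lcm(|G(H)|,|G(H^*)|)$.
\item \textup{\cite{R94}} If $G(H)$ is trivial, then $\lambda\circ S=\lambda$ and $S^2(\Lambda)=\Lambda$. If $G(H^*)$ is trivial, then $\Lambda$ is also a left integral and $\lambda(hu)=\lambda(S^2(u)h)$ for all $h,u\in H$.
\item \textup{\cite{R85}} If a Hopf algebra map $\pi:H\to H'$ restricts to an isomorphism $K\to H'$, then multiplication $H^{\mathrm{co}\,\pi}\otimes K\to H$ is bijective, where $H^{\mathrm{co}\,\pi}=\{h\mid h_{(1)}\otimes\pi(h_{(2)})=h\otimes1\}$.
\end{enumerate}
\end{thm}

Sweedler's algebra $H_4$ is generated by a group-like element $g$ and an element $x$ with
$$
g^2=1,\quad x^2=0,\quad gx=-xg,\quad \Delta(x)=x\otimes1+g\otimes x .
$$
Thus $S(x)=-gx$ and $S^2(x)=-x$. It is self-dual, and its indecomposable projective modules have dimension $2$.

\begin{thm}[\cite{Zhu, Ma, Ng, St}]\label{t:small}
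A Hopf algebra of dimension $2$, $4$, $p$ or $2p$ is isomorphic to a group algebra, to the dual of a group algebra, or to $H_4$. In particular, it has a non-trivial group-like element.
\end{thm}

For a simple $H$-module $V$, let $P(V)$ be its projective cover, $I(V)$ its injective hull, and $V^\vee$ its left dual. The multiplicity of $V$ as a composition factor of a module $M$ is
$$
[M:V]=\dim\Hom_H(P(V),M)=\dim\Hom_H(M,I(V)).
$$
The module afforded by $\beta\in G(H^*)$ is written $\k_\beta$, and $\k=\k_\e$. Because $H$ is Frobenius, projective and injective modules coincide, and the head and socle of an indecomposable projective module are simple of equal dimension. Duality gives $\dim I(\k)=\dim P(\k)$. The tensor product of a projective module with any module is projective. Hence a non-semisimple $H$ has no $1$-dimensional projective module.

We can realize $P(\k)$ as $Hf_0$ for an idempotent $f_0$ with $S^2(f_0)=f_0$. Indeed, take $h$ with $\e(h)=1$ which annihilates all non-trivial simple modules, and average it over the powers of $S^2$. The result is idempotent modulo the radical, and some polynomial $f_0$ in it is an idempotent lift. Note that $\Lambda=\Lambda f_0\in Hf_0$.

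Let $\BA$ be the ring of algebraic integers in $\k$. A root of unity of $2$-power order is congruent to $1$ modulo any maximal ideal of $\BA$ containing $2$. Therefore \emph{a sum of an odd number of such roots is never zero.} The next lemma adapts arguments from \cite{Ng}.

\begin{lem}\label{l:parity}
Suppose that $H$ is not semisimple and that the order of $S$ is a power of $2$. Let $f\in H$ be an idempotent.
\begin{enumerate}
\item If $S^2(f)=f$, then $\Tr(S^2|_{Hf})=0$ and $\dim Hf$ is even.
\item If $S(f)=f$ and both $G(H)$ and $G(H^*)$ are trivial, then $4\mid\dim Hf$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The trace equals $\Tr(S^2\circ r(f))=0$, and it is a sum of $\dim Hf$ roots of unity of $2$-power order.

(ii) Here $S^4=\id$, so by (i) the eigenspaces of $S^2$ on $Hf$ for $1$ and $-1$ each have half the dimension of $Hf$. Put $\langle h,u\rangle=\lambda(S(h)u)$. By Theorem \ref{t:facts}(iv),
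$$
\langle hf,u\rangle=\langle h,uf\rangle\quad\text{and}\quad\langle u,h\rangle=\langle h,S^2(u)\rangle .
$$
The first equality shows that the form remains non-degenerate on $Hf$. The second shows that the two eigenspaces are orthogonal and that the form is alternating on the $(-1)$-eigenspace. That eigenspace therefore has even dimension.
\end{proof}

Let $V$ be an $H$-module and $T$ a linear automorphism of $V$ of finite order. Suppose there is an integer $i$ such that $T(hv)=S^{2i}(h)T(v)$ for all $h\in H$ and $v\in V$. We call
$$
\chi\in H^*,\qquad \chi(h)=\Tr\bigl(v\mapsto hT(v)\bigr),
$$
the \emph{twisted character} of $(V,T)$. It is fixed by $S^{2i}$, and $\chi^j$ is the twisted character of $(V^{\otimes j},T^{\otimes j})$. Ordinary characters are the case $T=\id$, $i=0$. For these, the following lemma is \cite[Lemma 2.1]{ZLY}. The idempotent in the proof goes back to Larson and Radford \cite{LR1, LR2}.

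\begin{lem}\label{l:trace}
If $\chi$ is a twisted character of $H$, then the trace of $r(\chi)$ on $H^*$ lies in $(\dim H)\BA$.
\end{lem}

\begin{proof}
Let $N=\dim H$, and define $z\in H$ by $N\varphi(z)=\Tr(r(\varphi))$ for $\varphi\in H^*$. Thus $Nz$ is the character of the right regular $H^*$-module. Since the tensor square of that module is free of rank $N$, we have $z^2=z$. Since $S^2$ is an algebra automorphism of $H^*$, we have $S^2(z)=z$. Hence $T$ commutes with $z$, and $\Tr(r(\chi))=N\chi(z)=N\Tr(T|_{zV})\in N\BA$.
\end{proof}

\section{Twisted Characters in dimension $4p$}\label{s:cong}

From now on we suppose that $H$ is a counterexample to the first assertion of Theorem \ref{t:main}: \emph{$H$ is non-semisimple of dimension $4p$, and neither $H$ nor $H^*$ is pointed.} We start with a reduction that also appears in \cite[Section 2]{CN}, shortened here by a counting argument in the style of \cite{AN}.

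\begin{lem}\label{l:G}
The groups $G(H)$ and $G(H^*)$ have order at most $2$, and $S^8=\id$.
\end{lem}

\begin{proof}
Since $H$ is not pointed, it has a simple subcoalgebra of dimension $d^2>1$. Let $C$ be the sum of all simple subcoalgebras of that dimension. It is stable under multiplication by $G(H)$. If $p$ divides $|G(H)|$, then $\dim C\ge\lcm(p,d^2)\ge3p$ by Theorem \ref{t:facts}(i). Then $H=\k[G(H)]\oplus C$ is cosemisimple, contrary to Theorem \ref{t:facts}(ii).

So $|G(H)|$ divides $4$, and likewise for $|G(H^*)|$. The order of $S$ is therefore a power of $2$. For the idempotent $f=|G(H)|^{-1}\sum_{g\in G(H)}g$, Lemma \ref{l:parity}(i) shows that $\dim Hf=4p/|G(H)|$ is even. Thus $|G(H)|\le2$, and by symmetry $|G(H^*)|\le2$. Theorem \ref{t:facts}(iii) now gives $S^8=\id$.
\end{proof}

Replacing $H$ by $H^*$ if necessary, we also assume that $|G(H)|\le|G(H^*)|$. Let $\gamma$ be the sum of the elements of $G(H^*)$, and put $E=H^*\gamma$. There are two cases:
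\begin{itemize}
\item[(A)] $G(H^*)=\{\e,\beta\}$ has order $2$, and $\dim E=2p$;
\item[(B)] $G(H)$ and $G(H^*)$ are trivial, and $E=H^*$ has dimension $4p$.
\end{itemize}

\begin{prop}\label{p:cong}
Let $\chi\in E$ be a twisted character which is fixed by $S^2$ in case \textup{(A)} and by $S$ in case \textup{(B)}. Let $\fp$ be a maximal ideal of $\BA$ containing $p$. Then every eigenvalue of $r(\chi)$ on $E$ lies in $\BA$ and is congruent to $\chi(1)$ modulo $\fp$.
\end{prop}

\begin{proof}
Consider $r(\chi)$ first on all of $H^*$. By Lemma \ref{l:trace}, $\Tr(r(\chi)^j)\in p\BA$ for all $j\ge0$. If $\theta$ is an eigenvalue, Newton's identities for the operator $r(\chi)^j$ show that $(4p)!\,\theta^j\in\BA$. As this holds for every $j$, we get $\theta\in\BA$.

For $c\in\BA/\fp$, let $N_c$ be the number of eigenvalues in the class $c$, counted with multiplicity. Then $\sum_cN_c\,c^j=0$ for all $j\ge0$, so $p\mid N_c$ by the Vandermonde determinant. The sum of the generalized eigenspaces belonging to the class $c$ is $H^*f$ for an idempotent $f\in\k[\chi]$. By Lemma \ref{l:parity} for $H^*$, the number $N_c=\dim H^*f$ is divisible by $2$ in case (A) and by $4$ in case (B). In both cases $N_c$ is a multiple of $\dim E$.

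Now $r(\chi)$ maps $H^*$ into $E$, and $\dim H^*/E$ is a multiple of $\dim E$. Hence the number of eigenvalues of $r(\chi)|_E$ in each class is also a multiple of $\dim E$, so they all lie in one class. One of them is $\chi(1)$, because the functional $\varphi\mapsto\varphi(1)$ is non-zero on $E$ and $(\varphi\chi)(1)=\varphi(1)\chi(1)$.
\end{proof}

\section{Hopf Subalgebras of dimension $4$}\label{s:H4}

In this section we find a copy of $H_4$ in each of $H$ and $H^*$.

The irreducible characters of $H$ are linearly independent in $H^*$. They are permuted by $S^2$ and by left and right multiplication by elements of $G(H^*)$. Let $O_1=G(H^*),O_2,\dots,O_n$ be the orbits of the group generated by these permutations, and let $b_i$ be the sum of the characters in $O_i$. Then
$$
B=\BZ b_1\oplus\dots\oplus\BZ b_n
$$
is the set of virtual characters fixed by all these operations. It is contained in $E$ and is closed under multiplication and under $S$. For $b\in B$, let $\tau(b)\in\BZ$ be the trace of $r(b)$ on $B$.

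\begin{lem}\label{l:tau}
For all $b\in B$, we have $\tau(b)\equiv n\,b(1)\pmod p$.
\end{lem}

\begin{proof}
The eigenvalues of $r(b)$ on $B$ are among its eigenvalues on $E$. In case (A), it therefore suffices to apply Proposition \ref{p:cong} to each $b_i$.

In case (B), $\bar B=B/pB$ is a unital algebra. Let $\fm$ be the kernel of the map $\bar B\to\mathbb F_p$ given by evaluation at $1$. It suffices to show that $\fm$ is nilpotent. If it is not, then $\fm/\rad\bar B$ is a non-zero semisimple algebra, whose identity element is fixed by $S$. Lift this element to some $b\in B$ with non-negative coefficients. Then $\chi=b+S(b)$ is a character fixed by $S$, we have $p\mid\chi(1)$, and $\chi$ is not nilpotent in $\bar B$. But by Proposition \ref{p:cong}, the characteristic polynomial of $r(\chi)$ on $\bar B$ is $X^n$, a contradiction.
\end{proof}

The regular character $\chi_H$ is fixed by $S^2$, and $b\chi_H=\chi_Hb=b(1)\chi_H$ for every virtual character $b$. Hence $\chi_H\in B$. Write $\chi_H=\sum_iD_ib_i$, so that $D_i=[H:V]=\dim I(V)$ for every simple module $V$ with character in $O_i$. By Lemma \ref{l:tau}, the numbers
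$$
m_i=\frac{n\,b_i(1)-\tau(b_i)}{p}
$$
are integers.

\begin{lem}\label{l:count}
The integers $m_2,\dots,m_n$ are positive, and
\begin{equation}\label{eq:count}
\sum_{i=2}^n m_iD_i=4(n-1).
\end{equation}
In case \textup{(A)}, if $m_i$ is odd, then $\beta\chi=\chi$ for some $\chi\in O_i$.
\end{lem}

\begin{proof}
Let $i\ge2$. The product $b_jb_i$ is a non-negative combination of $b_1,\dots,b_n$, and evaluation at $1$ shows that the coefficient of $b_j$ is at most $b_i(1)$. For $j=1$ this coefficient is zero, as $b_1b_i=b_1(1)b_i$. Thus $\tau(b_i)<n\,b_i(1)$, which means $m_i>0$.

On $B$, the operator $r(b_1)$ is the scalar $b_1(1)$, so $m_1=0$. The operator $r(\chi_H)$ is $b\mapsto b(1)\chi_H$, which has trace $\chi_H(1)=4p$. Therefore
$$
p\sum_{i=2}^nm_iD_i=n\,\chi_H(1)-\tau(\chi_H)=4p(n-1).
$$

Finally, if left multiplication by $\beta$ has no fixed point in $O_i$, then $b_i=(\e+\beta)\psi$ for a character $\psi$, and $b_jb_i=2b_j\psi$ for all $j$. Then $\tau(b_i)$ and $b_i(1)$ are even, and so is $m_i$.
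\end{proof}

\begin{prop}\label{p:Pk}
Every composition factor of $P(\k)$ has dimension $1$.
\end{prop}

\begin{proof}
Suppose $P(\k)$ has a composition factor $U$ with $\dim U\ge2$. Then
$$
[I(U):\k]=\dim\Hom_H(P(\k),I(U))=[P(\k):U]>0 .
$$
Counting heads and socles as well, we get $\dim P(\k)\ge4$ and $\dim I(U)\ge5$. So one of the $n-1$ terms in \eqref{eq:count} exceeds $4$, and another must satisfy $m_iD_i\le3$. Let $V$ be any simple module with character in this $O_i$. As $2\le\dim V\le D_i\le 3$, we have $m_i=1$, and $V=I(V)$ is projective of dimension $2$ or $3$. The injective module $V\otimes V^\vee$ contains $\k$, so it has $I(\k)$ as a direct summand.

In case (A), Lemma \ref{l:count} allows us to choose $V$ with $\k_\beta\otimes V\cong V$. Then $I(\k)\oplus I(\k_\beta)$ is a summand of $V\otimes V^\vee$, of dimension $2\dim P(\k)\ge8$. This forces $\dim V=3$ and leaves a $1$-dimensional projective complement, which is impossible.

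In case (B), let $f$ be the central idempotent of the block of $V$. Since $V$ is projective and injective, $\dim Hf=(\dim V)^2$. Theorem \ref{t:facts}(iv) gives $\lambda(fh)=\lambda(hf)=\lambda(S^2(f)h)$ for all $h$, so $S^2(f)=f$. By Lemma \ref{l:parity}(i), $\dim V=2$. Hence $\dim P(\k)=4$, and $U$ is the middle factor of the $S^2$-stable chain of submodules
$$
0\subset\k\Lambda\subset H^+f_0\subset Hf_0=P(\k).
$$
The involution $S^2$ has trace $0$ on $Hf_0$ and fixes $\Lambda$ and $f_0$, so it acts as $-1$ on the middle factor. Since $S^2(hu)=S^2(h)S^2(u)$, the elements $h$ and $S^2(h)$ act in the same way on $U$. The matrix coefficients of $U$ therefore generate a Hopf subalgebra of $H^*$, different from $\k$, on which $S^2=\id$. It is semisimple, hence proper, and by Theorem \ref{t:small} it has a non-trivial group-like element. This contradicts (B).
\end{proof}

\begin{cor}\label{c:H4}
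Both $H$ and $H^*$ contain a Hopf subalgebra isomorphic to $H_4$. In particular, case \textup{(A)} holds.
\end{cor}

\begin{proof}
Let $K\subseteq H^*$ be the Hopf subalgebra generated by the matrix coefficients of $P(\k)$. The simple modules over the quotient $K^*$ of $H$ are the composition factors of the tensor powers of $P(\k)$. By Proposition \ref{p:Pk}, $K$ is pointed, so $K\ne H^*$. As $P(\k)$ is a non-semisimple $K^*$-module, Theorem \ref{t:small} gives $K\cong H_4$.

Now $P(\k)$ is an indecomposable projective module over $K^*\cong H_4$, so $Hf_0=\k f_0\oplus\k\Lambda$. Since $S^2$ has trace $0$ on this space, $S^2(\Lambda)\ne\Lambda$. By Theorem \ref{t:facts}(iv), $G(H)$ is not trivial. Thus $|G(H)|=|G(H^*)|=2$, so $H^*$ also satisfies our standing assumptions, and the first paragraph applies to it.
\end{proof}

\section{Non-Semisimple Hopf algebras of dimension $4p$}\label{s:main}

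It remains to rule out a counterexample which has $H_4$ both as a Hopf subalgebra and as a quotient. We need a version for coideal subalgebras of the familiar expression of an integral as a trace (cf.\ \cite{R94}, and \cite[Section 7]{AS} for braided Hopf algebras).

\begin{lem}\label{l:integral}
Let $R$ be a subalgebra of $H$ with $\Delta(R)\subseteq H\otimes R$ and $S^2(R)=R$. For $a\in R$, let $\nu(a)$ be the trace of $u\mapsto aS^2(u)$ on $R$. Then $a_{(1)}\nu(a_{(2)})=\nu(a)1$.
\end{lem}

\begin{proof}
Put $F(u)=aS^2(u)$. Since $S^2(u_{(2)})S(u_{(1)})=\e(u)1$, we have
$$
a_{(1)}\otimes a_{(2)}S^2(u)=\Delta(F(u_{(2)}))\,(S(u_{(1)})\otimes1)\quad\text{for }u\in R.
$$
Choose a basis $\{v_i\}$ of $R$, and write $\Delta(v_i)=\sum_jc_{ij}\otimes v_j$ and $F(v_i)=\sum_jF_{ij}v_j$. Set $u=v_l$, take the coefficient of $v_l$ in the second tensor factor, and sum over $l$. This gives
\[
a_{(1)}\nu(a_{(2)})=\sum_{i,j,l}F_{ij}\,c_{jl}S(c_{li})=\sum_iF_{ii}1=\nu(a)1.\qedhere
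\]
\end{proof}

Step (i) below recovers the biproduct decomposition of \cite[Proposition 3.2]{CN}, and the observation that $t\ne0$ comes from the proof of \cite[Theorem 3.1]{CN}. Step (ii) follows the strategy of \cite{LR1}: the square of the antipode is the identity because its trace is a non-zero multiple of the dimension.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $H$ be a counterexample as above. By Corollary \ref{c:H4}, there are copies $K\subseteq H^*$ and $L\subseteq H$ of $H_4$. Let $g,x$ be the generators of $L$, and let $\pi:H\to K^*$ be dual to the inclusion of $K$. The subalgebra
$$
R=H^{\mathrm{co}\,\pi}=\{a\in H\mid a_{(1)}\varphi(a_{(2)})=\varphi(1)a\ \text{ for all }\varphi\in K\}
$$
satisfies the hypotheses of Lemma \ref{l:integral} and is stable under the left adjoint action of $H$. It is the annihilator of $H^*K^+$, so $\dim R=p$ by Theorem \ref{t:facts}(i). The number
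$$
t=\nu(1)=\Tr(S^2|_R)
$$
is a sum of $p$ fourth roots of unity. As $p$ is odd, $t\ne0$.

\medskip
\noindent(i) \emph{Multiplication $R\otimes L\to H$ is bijective.} If $\pi(x)=0$, then $x\in R$, and Lemma \ref{l:integral} gives $tx+\nu(x)g=\nu(x)1$, contrary to $t\neq0$. So the Hopf subalgebra $\pi(L)$ of $K^*\cong H_4$ contains a non-zero nilpotent element, and must be all of $K^*$. Theorem \ref{t:facts}(v) now applies.

\medskip
\noindent(ii) \emph{$S^2$ is the identity on $R$.} Let $Q=H/HL^+$, let $T$ be the automorphism of $Q$ induced by $S^2$, and let $\mu$ be the twisted character of $(Q,T)$. By (i), the projection $R\to Q$ is an isomorphism of $R$-modules. It carries $S^2$ to $T$, so $\mu|_R=\nu$. The element $\chi=\mu\gamma$ of $E$ is the twisted character of $(Q\otimes(\k\oplus\k_\beta),\,T\otimes\id)$. It is fixed by $S^2$, and $\chi(1)=2t$.

Since $\gamma\in K$, the definition of $R$ and Lemma \ref{l:integral} give
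$$
(\varphi\gamma)|_R=2\varphi|_R\quad\text{and}\quad(\varphi\chi)|_R=2(\varphi\mu)|_R=2\varphi(1)\nu\qquad\text{for all }\varphi\in H^*.
$$
Thus restriction to $R$ maps $E$ onto $R^*$, but maps $E\chi$ into a line. Hence $0$ is an eigenvalue of $r(\chi)$ on $E$. By Proposition \ref{p:cong}, $2t$ lies in every maximal ideal of $\BA$ containing $p$. The odd prime $p$ is unramified in $\BZ[\sqrt{-1}]$, so $t\in p\,\BZ[\sqrt{-1}]$. As $t\ne0$, this gives $|t|\ge p$. The $p$ eigenvalues of $S^2|_R$ are therefore equal, and they equal $1$ because $1\in R$.

\medskip
\noindent(iii) \emph{The contradiction.} By (i) and (ii), the eigenspaces of $S^2$ on $H$ for $1$ and $-1$ are
$$
A=R\oplus Rg\quad\text{and}\quad Hx=Rx\oplus Rgx .
$$
In particular, $A$ is a subalgebra. The elements of $\Delta(R)\subseteq H\otimes R$ are fixed by $S^2\otimes S^2$, so $\Delta(R)\subseteq A\otimes R$. Hence $A$ is a Hopf subalgebra of dimension $2p$.

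For $a\in R$, the element $x_{(1)}aS(x_{(2)})=xa-gagx$ lies in $R$ and is negated by $S^2$, so it is zero. Thus $xR\subseteq Hx$. Since $H=RL$ and $xL=Lx$, it follows that $Hx$ is a two-sided ideal, and $H/Hx\cong A$ as algebras. By Theorem \ref{t:small}, $A$ is a group algebra or the dual of one. In the first case $|G(H)|\ge2p$, and in the second $|G(H^*)|\ge2p$. Both contradict Lemma \ref{l:G}. This proves the first assertion of the theorem.

\medskip
Consequently, a non-semisimple Hopf algebra of dimension $4p$ is isomorphic to a member of \eqref{eq:list} or to the dual of one. As $H_4\otimes\k[\BZ_p]$ is self-dual, the only further candidate is $\CA_1^*$. An algebra map $\CA_1\to\k$ must send $y$ to $0$ and $a$ to $\pm1$, so $\CA_1^*$ has exactly two group-like elements. It is therefore not isomorphic to a member of \eqref{eq:list}, and so it is not pointed. The remaining assertions follow.
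\end{proof}

\end{document}
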